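\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\dl}{\underline{d}}
\newcommand{\du}{\overline{d}}
\newcommand{\Vl}{\underline{V}_0}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\begin{document}

\title{Two-strand torus knots and the complex projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smooth $\CP$-genus of every two-strand torus knot.
For the right-handed knot $T_{2,q}$ it equals $(q-3)/2$, which answers
the two-strand case of a question of Ait Nouh. For the left-handed knot
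we find the minimal genus in each homology class; the $\CP$-genus is
$q/6+O(\sqrt q)$. The lower bounds come from signatures, the Thom
conjecture and Heegaard Floer homology, including its involutive
version. The surfaces for left-handed knots come from a quasipositive
factorization of the full twist. We also find the minimal genus of the
primitive classes of positive square in $2\CP\# n\CPb$ for $n\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The $\CP$-genus}
A knot $K\subset S^3$ can be regarded as lying in the boundary of the
punctured complex projective plane. The least genus of a smooth
orientable surface that it bounds there is called its {\em $\CP$-genus}
and is denoted by $g_{\CP}(K)$. This number is at most the slice genus
$g_4(K)$. It is harder to compute, because the surface may represent
any homology class. The problem belongs to smooth topology: every knot
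bounds a locally flat surface of genus at most one in the punctured
$\CP$ \cite{KPRT}.

The answer has not been known even for the torus knots $T_{2,\pm q}$.
Yasuhara \cite{Y1,Y2} showed that some of them bound no disk. Ait Nouh
\cite{AN} computed the $\CP$-genus of the right-handed knots $T_{2,q}$
for $q\leq 17$ and of the left-handed knots $T_{2,-q}$ for $q\leq 11$.
In the right-handed cases he found $g_{\CP}=g_4-1$, and he asked whether
this holds for all right-handed torus knots. Marengon, Miller, Ray and
Stipsicz \cite{MMRS} showed that it fails for $T_{n,n-1}$ with $n$
large. They also proved that $g_{\CP}$ is unbounded. Computations for
knots with few crossings can be found in \cite{Pi}.

\subsection{Two-strand torus knots}
We settle the problem for all two-strand torus knots. Let
$q=2m+1\geq 3$. We prove in Theorem \ref{right} that
$$
g_{\CP}(T_{2,q})=m-1,
$$
so Ait Nouh's question has a positive answer on two strands. The
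mirror images behave quite differently. By Theorem \ref{left}, the
least genus of a surface of degree $d\geq 0$ bounded by $T_{2,-q}$ is
$$
\max\left\{\,m-\fl{\frac{d^2}{4}},\ \frac{(d-1)(d-2)}{2}-m\right\}.
$$
It follows that $g_{\CP}(T_{2,-q})$ is about one third of the slice
genus, and that it is not a monotone function of $q$. For right-handed
knots we get a lower bound in every degree, but we determine only the
minimum over all degrees.

\subsection{Characteristic surfaces and quasipositive braids}
For a right-handed knot the difficult case is degree one. The signature
obstructions do not apply there, and the bound from the
$\tau$-invariant is vacuous (see \cite[Lemma 2.1]{MMRS}). We close the
surface up to a characteristic surface $\Sigma$ in a 4-manifold $X$
with $b^+=2$, and prove that
$$
g(\Sigma)\geq \tfrac14\left(\Sigma^2-\sign X\right)-2 .
$$
The classical approach to characteristic surfaces trades genus for
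second homology and passes to a closed spin manifold \cite{Y3,La}.
With Furuta's theorem \cite{Fu} it gives the coefficient $\frac18$,
which is not enough; we need both the coefficient and the constant
above. We obtain them from a slice genus bound of Juh\'asz and Zemke
\cite{JZ} and an inequality for the involutive correction terms of
Hendricks and Manolescu \cite{HM}. The latter inequality is the
Heegaard Floer counterpart of a theorem of F.~Lin
\cite[Theorem 5]{Lin} in monopole Floer homology. Our proof of it uses
the cobordism maps of Hendricks, Hom, Stoffregen and Zemke
\cite{HHSZ2}.

For a left-handed knot the work lies in constructing the surfaces. We
need to reduce the full twist on $d$ strands to a high power of one
generator by resolving positive crossings. Orevkov \cite{Or} and Feller
\cite{Fe} did this with an exponent asymptotic to $\frac23d^2$. We
reach an exponent asymptotic to $\frac34d^2$, and the resulting
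surfaces meet the lower bounds exactly.

\section{Preliminaries on surfaces and braids}\label{prelim}

All manifolds and embeddings are smooth, and all manifolds are compact
and oriented. Put $P_+=B^4\#\CP$ and $P_-=B^4\#\CPb$, with boundary
$S^3=\partial B^4$. A properly embedded surface in $P_\pm$ has
{\em degree} $d\geq 0$ if it represents $d$ times a generator of
$H_2(P_\pm,\partial P_\pm)=\Z$. Let $g_d(K)$ be the least genus of a
connected surface of degree $d$ in $P_+$ with boundary $K$, so that
$g_{\CP}(K)=\min_d g_d(K)$. (The symbol $g_4$ is reserved for the slice
genus.) Reversing the orientation turns a surface in $P_+$ bounded by
$T_{2,-q}$ into a surface in $P_-$ bounded by $T_{2,q}$. We may
therefore work with the right-handed knot throughout.

We will use two known bounds for closed surfaces. The first is the
Thom conjecture, and the second follows from the signature formula for
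double branched covers.

\begin{theorem}\cite{KM}\label{thom}
A closed connected surface of degree $d\geq1$ in $\CP$ has genus at
least $(d-1)(d-2)/2$.
\end{theorem}

\begin{theorem}\cite{Ro,HS}\label{rokhlin}
Let $\Sigma$ be a closed connected surface in a closed simply connected
4-manifold $X$. If $[\Sigma]$ is divisible by $2$, then
$2g(\Sigma)+b_2(X)\geq|\frac12\Sigma^2-\sign X|$. In particular,
$$
g(\Sigma)\geq \tfrac14\Sigma^2-b^+(X).
$$
\end{theorem}

Let $B_d$ be the braid group with generators
$\sigma_1,\dots,\sigma_{d-1}$, and let $\Delta_d^2$ be its full twist.
We write $|\beta|$ for the exponent sum of $\beta$; thus
$|\Delta_d^2|=d(d-1)$. The {\em quasipositive} braids form the monoid
generated by all conjugates of the $\sigma_i$ \cite{Ru}. Write
$\alpha\succeq\beta$ if $\alpha\beta^{-1}$ is quasipositive. This
relation is transitive. Since the monoid is closed under conjugation,
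the relation is preserved by multiplication on either side. In
particular, $\alpha\succeq\beta$ if $\beta$ is obtained by deleting
positive letters from a word for $\alpha$. The relation is also
preserved by the anti-automorphism $\beta\mapsto\bar\beta$ that reads
words backwards.

If $\alpha\succeq\beta$, then $\beta$ is obtained from a diagram of
$\alpha$ by resolving $|\alpha|-|\beta|$ positive crossings. Hence the
closures are joined by a cobordism in $S^3\times[0,1]$ with
$|\alpha|-|\beta|$ saddles and no other critical points. Every
component of such a cobordism meets both ends.

\section{Involutive Floer homology}\label{review}

Here we collect the results from Heegaard Floer theory that we use.
The coefficients are $\F=\Z/2\Z$, and gradings are normalized so that
the top generator of $HF^-(S^3)$ has degree $0$.

\subsection{Correction terms}
Let $Y$ be a rational homology sphere with a spin structure, which we
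omit from the notation. Hendricks and Manolescu \cite{HM} define a
graded module $HFI^-(Y)$ over $\F[U,Q]/(Q^2)$, where $\deg U=-2$ and
$\deg Q=-1$. Its localization $HFI^\infty(Y)=U^{-1}HFI^-(Y)$ is free of
rank one over
$$
R=\F[U,U^{-1},Q]/(Q^2).
$$
There are two correction terms (see \cite[Lemma 2.9]{HMZ}). The number
$\dl(Y)+1$ is the largest degree of a homogeneous element of $HFI^-(Y)$
whose image generates $HFI^\infty(Y)$. The number $\du(Y)$ is the
largest degree of a homogeneous element whose image is a non-zero
element of $Q\cdot HFI^\infty(Y)$. Both $\dl$ and $\du$ vanish for
$S^3$.

Let $W$ be a spin cobordism from $Y_0$ to $Y_1$, both rational homology
spheres, with $b_1(W)=b^+(W)=0$. Then $W$ induces isomorphisms on
$HF^\infty$ and $HFI^\infty$, and
\begin{equation}\label{definite}
\delta(Y_0)-\tfrac14\sign W\leq\delta(Y_1).
\end{equation}
Here $\delta$ is any one of $\dl$, $\du$ and the ordinary correction
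term $d$. See \cite[Section 9]{OS} and the proofs of Theorem 1.2 and
Proposition 5.4 in \cite{HM}.

For a knot $K\subset S^3$ one has $d(S^3_1(K))=-2V_0(K)$ by \cite{NW},
and $\dl(S^3_1(K))=-2\Vl(K)$ by \cite[Proposition 1.7]{HHSZ1}. The
concordance invariants $V_0$ and $\Vl$ are bounded in terms of the
slice genus:
\begin{equation}\label{genus}
V_0(K)\leq\left\lceil\frac{g_4(K)}2\right\rceil,\qquad
\Vl(K)\leq\left\lceil\frac{g_4(K)+1}2\right\rceil .
\end{equation}
The first inequality is due to Rasmussen \cite[Theorem 2.3]{Ra}, and
the second to Juh\'asz and Zemke \cite{JZ}.

\subsection{Cobordism maps}\label{maps}
We need the maps of \cite{HHSZ2} only for 2-handle cobordisms. Let $V$
be a spin cobordism between rational homology spheres $Y_0$ and $Y_1$,
obtained by attaching 2-handles along a framed link. The theory
requires a framed basepoint; we fix one away from the link and carry it
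along vertically. There is an $\F[U,Q]/(Q^2)$-linear map
$$
F_V:HFI^-(Y_0)\to HFI^-(Y_1)
$$
of degree $-(2\chi(V)+3\sign V)/4$, which refines the
Ozsv\'ath--Szab\'o map. By \cite{HHSZ2} it has the following
properties.
\begin{itemize}
\item[(a)] It does not depend on the handle decomposition. In
particular, it is unchanged by handle slides.
\item[(b)] If the handles are attached in two groups, with a rational
homology sphere in between, then $F_V$ is the composite of the two
maps. (The composition law has a single term here, since a
$\mathrm{Spin}^c$ structure on $V$ is determined by its two
restrictions.)
\item[(c)] The $0$-framed Hopf link in $S^3$, which gives the twice
punctured $S^2\times S^2$, induces multiplication by $Q$.
\end{itemize}

The homogeneous elements of $R$ are $0$, $U^a$ and $QU^a$. So, up to a
power of $U$, the map induced by $F_V$ on $HFI^\infty$ is
multiplication by an element
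$$
t(V)\in\{0,1,Q\}.
$$
By (b), $t$ is multiplicative under composition. If $V$ is negative
definite, the Ozsv\'ath--Szab\'o map is an isomorphism on $HF^\infty$
\cite{OS}, and the five lemma gives $t(V)=1$.

\section{A bound for characteristic surfaces}\label{char}

\subsection{Spin cobordisms with $b^+=1$}
Call a spin cobordism between rational homology spheres
{\em elementary} if it consists of one 2-handle. An elementary
cobordism $V$ from $Y_0$ to $Y_1$ is positive or negative definite.
Reversing its orientation gives an elementary cobordism $V'$ from $Y_1$
to $Y_0$ of the opposite sign.

We will often choose the order of 2-handles as follows. Given a flag of
subspaces in the rational span of the 2-handles, intersect it with the
integer lattice and pick an integer basis adapted to the result. Handle
slides realize this change of basis. Thus we may assume that each
subspace of the flag is spanned by an initial segment of the handles.

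\begin{lemma}\label{positive}
If $V$ is a positive definite elementary cobordism from $Y_0$ to $Y_1$,
then $t(V)=Q$, and $\dl(Y_0)-\frac14\leq\du(Y_1)$.
\end{lemma}

\begin{proof}
For a spin rational homology sphere $Y$, let
$S(Y)=(Y\times[0,1])\#(S^2\times S^2)$ be the cobordism given by a
$0$-framed Hopf link in a small ball. We first show that
\begin{equation}\label{stab}
t(S(Y))=Q .
\end{equation}
Suppose that $N$ is a negative definite elementary cobordism from $Y$
to $\tilde Y$. Attaching the handle of $N$ and the Hopf link in either
order gives $t(S(Y))\,t(N)=t(N)\,t(S(\tilde Y))$. Since $t(N)=1$, we
get $t(S(Y))=t(S(\tilde Y))$. If $N$ is positive definite, the same
equality follows by using $N'$.

Now $Y$ bounds a spin 2-handlebody inducing the given spin structure
\cite[Section 5.7]{GS}. Its intersection form is non-degenerate, so it
has an orthogonal basis over $\Q$. Order the handles by the flag of
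this basis. Then all intermediate boundaries are rational homology
spheres, and $Y$ is joined to $S^3$ by a chain of elementary
cobordisms. Property (c) now gives (\ref{stab}).

Next consider the spin cobordism $V'\cup V\cup V'$ from $Y_1$ to $Y_0$.
Let $L\subset Y_1$ be the attaching circle of the first handle. Each
successive piece is the mirror copy of the previous one. Hence the
second handle is attached along a $0$-framed meridian $\mu_1$ of $L$,
and the third along a $0$-framed meridian $\mu_2$ of $\mu_1$. Sliding
$L$ over $\mu_2$ unlinks it from $\mu_1$ and changes neither its knot
type nor its framing. This leaves $L$ together with a split $0$-framed
Hopf link. By (a), (b) and (\ref{stab}),
$$
t(V')\,t(V)\,t(V')=t(V')\,Q .
$$
As $V'$ is negative definite, $t(V')=1$, and so $t(V)=Q$.

Finally, take $x\in HFI^-(Y_0)$ of degree $\dl(Y_0)+1$ whose image
generates $HFI^\infty(Y_0)$. The image of $F_V(x)$ is a non-zero
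element of $Q\cdot HFI^\infty(Y_1)$. The degree of $F_V$ is $-5/4$, so
$\dl(Y_0)+1-\frac54\leq\du(Y_1)$.
\end{proof}

\begin{prop}\label{bplus}
Let $W$ be a spin cobordism from $Y_0$ to $Y_1$, both rational homology
spheres, with $b_1(W)=0$ and $b^+(W)=1$. Then
$$
\dl(Y_0)-\tfrac14\sign W\leq\du(Y_1).
$$
\end{prop}

\begin{proof}
Build $W$ on $Y_0$ with handles of index $1$, $2$ and $3$, and let
$C_3\to C_2\to C_1$ be the rational handle complex. Its homology is
$H_2(W;\Q)$, concentrated in degree $2$. Choose cycles
$e_1,\dots,e_b\in C_2$ representing an orthogonal basis, with
$e_1^2>0$. Choose also a complement $D$ to the cycles in $C_2$; it maps
isomorphically onto $C_1$. Order the 2-handles by the flag
$D\subset D+\Q e_1\subset C_2$.

The 1-handles and the 2-handles spanning $D$ form a rational homology
cobordism from $Y_0$ to some $M_0$. The next 2-handle adds the class
$e_1$, whose square is positive. So it is a positive definite
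elementary cobordism from $M_0$ to a rational homology sphere $M_1$.
The rest of $W$ has $b_1=b^+=0$ and signature $\sign W-1$. From
(\ref{definite}) and Lemma \ref{positive} we get
$$
\dl(Y_0)\leq\dl(M_0),\qquad
\dl(M_0)-\tfrac14\leq\du(M_1),
$$
$$
\du(M_1)-\tfrac14(\sign W-1)\leq\du(Y_1).
$$
Adding these inequalities proves the claim.
\end{proof}

\subsection{Knot traces}
The {\em $n$-trace} of a knot $K$ is the result of attaching an
$n$-framed 2-handle to $B^4$ along $K$. The following standard lemma
moves the genus of a closed surface into a ball.

\begin{lemma}\label{trace}
Let $X$ be a closed connected 4-manifold with a handle decomposition
without 1-handles. Let $\Sigma\subset X$ be a closed connected surface
of genus $g$ with $\Sigma^2=n\neq0$. Then there is a knot $K$ with
$g_4(K)\leq g$ whose $n$-trace embeds in $X$, with a generator of $H_2$
going to $[\Sigma]$.
\end{lemma}

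\begin{proof}
The handles of index $3$ and $4$ form a neighborhood of a graph, so we
may assume that $\Sigma$ misses them. We may also assume that $\Sigma$
meets the 2-handles in parallel copies of their cores. In the 0-handle,
arrange that the radius is a Morse function on $\Sigma$, with the
minima below the saddles and the maxima above them. The saddles can be
represented by disjoint bands in one level, and then put in any order
\cite{KSS}.

The part of $\Sigma$ outside a sphere just above the saddles is a union
of disks, say $c$ of them. Removing small disks around the minima
leaves $\Sigma$ connected. Hence some $c-1$ of the bands join the $c$
disks into a single disk. Put these saddles above all the others, and
let $B$ be the ball bounded by a sphere just below them. Then the part
of $\Sigma$ outside $B$ is a disk, and $\Sigma\cap B$ is a surface of
genus $g$ bounded by a knot $K$. The union of $B$ and a tubular
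neighborhood of the disk is the required trace.
\end{proof}

Recall that $\Sigma$ is {\em characteristic} if its mod $2$ homology
class is dual to $w_2(X)$.

\begin{theorem}\label{closed}
Let $X$ be a closed connected 4-manifold with a handle decomposition
without 1-handles, and suppose that $b^+(X)$ is $1$ or $2$. If
$\Sigma\subset X$ is a closed connected characteristic surface with
$\Sigma^2>0$, then
$$
g(\Sigma)\geq\tfrac14\left(\Sigma^2-\sign X\right)-b^+(X).
$$
\end{theorem}

\begin{proof}
Replace $(X,\Sigma)$ by its connected sum with $\Sigma^2-1$ copies of
$(\CPb,\mathbb{CP}^1)$. This preserves the hypotheses and both sides of
the inequality, so we may assume that $\Sigma^2=1$. Write $g=g(\Sigma)$
and $\Sigma^2-\sign X=8k$.

Remove from $X$ the $1$-trace given by Lemma \ref{trace}, and also a
ball. What remains is a cobordism $W$ from the integer homology sphere
$Y=S^3_1(K)$ to $S^3$. We have $H_1(W;\Z)=0$, and the intersection form
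of $W$ is the orthogonal complement of $[\Sigma]$. This form is even
because $\Sigma$ is characteristic. So $W$ is spin, with
$b^+(W)=b^+(X)-1$ and $\sign W=-8k$.

If $b^+(X)=1$, then (\ref{definite}) gives $d(Y)+2k\leq0$. By
(\ref{genus}),
$$
2k\leq2V_0(K)\leq g+1 .
$$
If $b^+(X)=2$, then Proposition \ref{bplus} gives $\dl(Y)+2k\leq0$. By
(\ref{genus}),
$$
2k\leq2\Vl(K)\leq g+2 .
$$
In both cases $g\geq 2k-b^+(X)$.
\end{proof}

\begin{remark}
The case $b^+=1$ is a routine consequence of \cite{OS,Ra}. It is
included so that we can treat both mirror images at once.
\end{remark}

\section{A factorization of the full twist}\label{braid}

For $d\geq2$ put
$$
n_d=\frac{(d-1)(d-2)}2+\fl{\frac{d^2}4}+1 .
$$

\begin{prop}\label{twist}
In $B_d$ we have $\Delta_d^2\succeq\sigma_1^{n_d}$.
\end{prop}

The proof has two steps. We first extract high powers of all the
generators from the full twist, and then move these powers onto
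$\sigma_1$.

Let $r=d-2$, and let $B'\cong B_r$ be the braid group of the last $r$
strands, generated by $\sigma_3,\dots,\sigma_{r+1}$. Set
$$
C_i=\sigma_{i+1}\sigma_i,\qquad G_j=C_1C_2\cdots C_j,\qquad
L_i=C_i\cdots C_r\,\bar C_r\cdots\bar C_i,
$$
with $G_0=L_{r+1}=1$. The braid relation says that
$\sigma_iC_i=C_i\sigma_{i+1}$. It follows that
\begin{equation}\label{slide}
\sigma_1G_j=G_j\sigma_{j+1},
\end{equation}
and that $L_i$ commutes with $\sigma_i$. In the braid
$L_1=G_r\bar G_r$, the first two strands travel together once around
the other $r$. So $L_1$ commutes with $B'$. Splitting the strands of
the full twist into these two bundles gives
\begin{equation}\label{cable}
\Delta_d^2=\sigma_1^2\,(\Delta')^2\,L_1,
\end{equation}
where $(\Delta')^2$ is the full twist of $B'$.

\subsection{Extracting powers of the generators}

\begin{lemma}\label{loop}
Let $1\leq i\leq r+1$, and let $c$ be the product of
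$\sigma_{i+1},\dots,\sigma_{r+1}$, each taken once, in any order. Then
$L_i\succeq\sigma_i^{2(r+1-i)}c$.
\end{lemma}

\begin{proof}
We use descending induction on $i$; the case $i=r+1$ is trivial. Let
$i\leq r$ and $a=2(r-i)$. Since $\sigma_{i+1}$ commutes with every
letter of $c$ except $\sigma_{i+2}$, we have $c=c'\sigma_{i+1}$ or
$c=\sigma_{i+1}c'$, where $c'$ is the product of the remaining letters.
Note that $c'$ commutes with $\sigma_i$. By induction,
$$
L_i=C_iL_{i+1}\bar C_i\succeq C_i\,\sigma_{i+1}^a\,c'\,\bar C_i
=\sigma_i^a\,\sigma_{i+1}\,\sigma_i^2\,c'\,\sigma_{i+1}
\succeq\sigma_i^{a+2}\,c'\sigma_{i+1}.
$$
This settles the first case. For the second, apply this inequality to
$\bar c'$ and read it backwards. As $\bar L_i=L_i$, we get
$L_i\succeq\sigma_{i+1}c'\sigma_i^{a+2}$. Now conjugate by
$\sigma_i^{a+2}$, which commutes with $L_i$.
\end{proof}

For $d\geq0$ put $k_d=d(d-1)/2+\fl{d^2/4}$. Then $k_0=k_1=0$ and
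$k_{r+2}=k_r+3r+2$.

\begin{lemma}\label{oddeven}
There are a positive word $O$ in the generators of odd index and a
positive word $E$ in the generators of even index such that
$\Delta_d^2\succeq OE$ and $|O|+|E|=k_d$.
\end{lemma}

\begin{proof}
For $d\leq1$ the group is trivial. Let $d\geq2$. By induction
$(\Delta')^2\succeq O'E'$ in $B'$, with $|O'|+|E'|=k_r$. The
identification of $B_r$ with $B'$ shifts indices by two, so it
preserves their parity. Since $L_1$ commutes with $B'$, equation
(\ref{cable}) gives
\begin{equation}\label{middle}
\Delta_d^2\succeq\sigma_1^2\,O'\,L_1\,E' .
\end{equation}
By Lemma \ref{loop},
$L_1\succeq\sigma_1^{2r}(\sigma_3\sigma_5\cdots)(\sigma_2\sigma_4\cdots)$,
where the two brackets contain $r$ letters in all. So we can take
$$
O=\sigma_1^2\,O'\,\sigma_1^{2r}(\sigma_3\sigma_5\cdots),\qquad
E=(\sigma_2\sigma_4\cdots)\,E' .
$$
The total length is $k_r+3r+2=k_d$.
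\end{proof}

\subsection{Collecting the powers}

\begin{lemma}\label{collect}
Let $0\leq j\leq r$. Let $w$ be a positive word in
$\sigma_3,\dots,\sigma_{j+1}$ that does not involve two generators with
consecutive indices. Then $wG_j\succeq\sigma_1^{|w|+j}$.
\end{lemma}

\begin{proof}
We use induction on $j$; the case $j=0$ is trivial. Note that $w$
commutes with $\sigma_1$.

Suppose first that $\sigma_{j+1}$ does not occur in $w$, as is always
the case for $j=1$. Deleting a letter and using (\ref{slide}), we get
$G_j\succeq G_{j-1}\sigma_j=\sigma_1G_{j-1}$. So
$wG_j\succeq\sigma_1wG_{j-1}$, and the induction hypothesis applies.

Otherwise $j\geq2$ and $w=w'\sigma_{j+1}^a$, where $w'$ is a word in
$\sigma_3,\dots,\sigma_{j-1}$. Put
$Z=C_{j-1}C_j=\sigma_j\sigma_{j-1}\sigma_{j+1}\sigma_j$. The braid
relations give $\sigma_{j+1}Z=Z\sigma_{j-1}$. Deleting both letters
$\sigma_j$ from $Z$, we find
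$$
Z=\sigma_{j+1}^{-1}\,Z\,\sigma_{j-1}\succeq
\sigma_{j+1}^{-1}\,(\sigma_{j-1}\sigma_{j+1})\,\sigma_{j-1}
=\sigma_{j-1}^2 .
$$
Since $\sigma_{j+1}$ commutes with $G_{j-2}$, it follows that
$$
\sigma_{j+1}^aG_j=G_{j-2}\,Z\,\sigma_{j-1}^a\succeq
G_{j-2}\,\sigma_{j-1}^{a+2}=\sigma_1^{a+2}\,G_{j-2}.
$$
Thus $wG_j\succeq\sigma_1^{a+2}w'G_{j-2}$, and again the induction
hypothesis applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{twist}]
Write (\ref{middle}) as
$\Delta_d^2\succeq\sigma_1^2\,(O'G_r)\,(\bar G_rE')$. By Lemma
\ref{collect} we have $O'G_r\succeq\sigma_1^{|O'|+r}$. The same lemma,
read backwards, gives $\bar G_rE'\succeq\sigma_1^{|E'|+r}$. Therefore
$\Delta_d^2\succeq\sigma_1^{k_r+2r+2}$. Finally,
$k_r+2r+2=k_d-(d-2)=n_d$.
\end{proof}

\begin{remark}
The constant $\frac34$ is familiar from algebraic geometry. Persson
\cite{Pe} used plane curves of degree $2n$ with $3n$ singular points,
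each with link $T_{2,n}$. Their braid monodromy contains $3n^2$
half-twists spread over $3n$ conjugates of $\sigma_1^n$. Lemma
\ref{oddeven} is a statement of the same kind. For our purpose the
twisting has to be concentrated in a single power.
\end{remark}

\section{Computation of the $\CP$-genus}\label{computation}

Throughout this section, $q=2m+1\geq3$.

\begin{prop}\label{lower}
Let $S$ be a connected surface of genus $g$ and degree $d$ with
boundary $T_{2,q}$.

\noindent (1) If $S\subset P_+$, then $g\geq m-1+\fl{d^2/4}$.

\noindent (2) If $S\subset P_-$, then $g\geq m-\fl{d^2/4}$.
\end{prop}

\begin{proof}
There is a cobordism of genus one from $T_{2,q}$ to $T_{2,q+2}$.
Attaching it to $S$ increases both $g$ and $m$ by one and preserves
$d$. So we may assume that $m$ is odd.

Compactify the total space of the line bundle $\mathcal O(m+1)$ over
$\mathbb{CP}^1$ to a Hirzebruch surface. As $m+1$ is even, this surface
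is diffeomorphic to $S^2\times S^2$. Let $s$ be the class of the zero
section, so that $s^2=m+1$. Consider the curve
$$
y^2=x^{2m+1},
$$
where $x$ is a coordinate on the base and $y$ is a coordinate on the
fiber. The right-hand side is a section of $\mathcal O(2m+2)$ with a
simple zero at $x=\infty$. Hence the curve is rational, represents
$2s$, and is smooth away from the origin. At the origin it is a cone on
$T_{2,q}$, and the complement of this cone is a disk.

Write $\epsilon=1$ in case (1) and $\epsilon=-1$ in case (2). Replace a
small ball around the origin by $P_\pm$, and the cone by $S$. We get a
closed connected surface $\Sigma$ of genus $g$ in
$X=(S^2\times S^2)\#\CP$ or $X=(S^2\times S^2)\#\CPb$, respectively.
Its class is $2s+dh$, where $h$ generates the second homology of the
new summand. Thus
$$
\Sigma^2=4(m+1)+\epsilon d^2,\qquad \sign X=\epsilon,\qquad
b^+(X)=\frac{3+\epsilon}2 .
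$$
In both cases the claim reads
\begin{equation}\label{goal}
g\geq m+1+\epsilon\fl{d^2/4}-b^+(X).
\end{equation}

If $d$ is even, then $[\Sigma]$ is divisible by $2$, and (\ref{goal})
is Theorem \ref{rokhlin}. If $d$ is odd, then $\Sigma$ is
characteristic and
$\frac14(\Sigma^2-\sign X)=m+1+\epsilon\fl{d^2/4}$. So (\ref{goal}) is
Theorem \ref{closed}, provided that $\Sigma^2>0$. If $\Sigma^2\leq0$,
then $\epsilon=-1$ and $\fl{d^2/4}\geq m+1$, and there is nothing to
prove.
\end{proof}

\subsection{Right-handed knots}

\begin{theorem}\label{right}
For every odd $q\geq3$ we have $g_{\CP}(T_{2,q})=(q-3)/2$.
\end{theorem}

\begin{proof}
The lower bound is Proposition \ref{lower}(1). For the upper bound,
which is already in \cite{AN}, recall that a knot of unknotting number
one bounds a disk in $P_+$. Take such a disk for $T_{2,3}$ and attach a
cobordism of genus $m-1$ from $T_{2,3}$ to $T_{2,q}$.
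\end{proof}

\subsection{Left-handed knots}

\begin{theorem}\label{left}
For every odd $q=2m+1\geq3$ and every $d\geq0$ we have
$$
g_d(T_{2,-q})=
\max\left\{\,m-\fl{\frac{d^2}{4}},\ \frac{(d-1)(d-2)}{2}-m\right\}.
$$
\end{theorem}

\begin{proof}
We work with $T_{2,q}$ in $P_-$. Put $G=(d-1)(d-2)/2$. The lower bound
$m-\fl{d^2/4}$ is Proposition \ref{lower}(2). For $d\leq1$ the formula
gives $m$, and this is attained by a pushed-in Seifert surface, tubed
to $\mathbb{CP}^1$ if $d=1$. From now on let $d\geq2$. Capping off with
a surface of genus $m$ in a ball, reversing the orientation and
applying Theorem \ref{thom} gives the lower bound $G-m$.

It remains to construct a surface. The closure of $\Delta_d^2$ is the
link of $d$ complex lines through a point of $\CP$. Removing a ball
around this point, we see that the link bounds $d$ disjoint disks in
$P_-$, all representing the same generator. Let $n=\min\{q,n_d\}$. By
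Proposition \ref{twist}, we have $\Delta_d^2\succeq\sigma_1^n$. Also
$\sigma_1^q\succeq\sigma_1^n$. So there is a cobordism consisting of
$$
\big(d(d-1)-n\big)+(q-n)
$$
saddles from the closure of $\Delta_d^2$ to the closure of
$\sigma_1^q\in B_d$. The latter is the split union of $T_{2,q}$ and a
$(d-2)$-component unlink. Attach this cobordism to the $d$ disks, and
cap off the unlink with disks. We obtain a surface $S\subset P_-$ of
degree $d$ with boundary $T_{2,q}$ and
$$
\chi(S)=d+(d-2)-d(d-1)+2n-q=2n-q-2G .
$$

Every component of $S$ contains one of the original $d$ disks, so it
represents a positive multiple of their common class. A closed
component would therefore have non-zero intersection number with the
component bounded by the knot. This is impossible, so $S$ is connected,
and
$$
g(S)=\frac{1-\chi(S)}2=G+m+1-n .
$$
This equals $G-m$ if $n=q$, and $m-\fl{d^2/4}$ if $n=n_d$. In either
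case $S$ attains one of the two lower bounds.
\end{proof}

\begin{cor}
We have $g_{\CP}(T_{2,-q})=q/6+O(\sqrt q)$.
\end{cor}

\begin{proof}
For $d\geq2$, the first term in Theorem \ref{left} decreases with $d$
and the second increases. They cross at $d=\sqrt{8m/3}+O(1)$, where
both equal $m/3+O(\sqrt m)$.
\end{proof}

\section{Examples}

\begin{example}
The non-trivial two-strand torus knots that bound a disk in the
punctured $\CP$ are $T_{2,3}$ and $T_{2,-q}$ with $q=3,5,7,9,13$. The
first values of $g=g_{\CP}(T_{2,-q})$ are
$$
\begin{array}{c|ccccccccccccccc}
q&3&5&7&9&11&13&15&17&19&21&23&25&27&29&31\\ \hline
g&0&0&0&0&1&0&1&2&1&1&2&3&2&2&3
\end{array}
$$
\end{example}

\begin{proof}
For right-handed knots use Theorem \ref{right}. By Theorem \ref{left},
the knot $T_{2,-q}$ bounds a disk of degree $d$ exactly when
$(d-1)(d-2)/2\leq m\leq\fl{d^2/4}$. This forces $d\leq5$, and the
solutions are $m=1,2,3,4,6$. The table is read off from the same
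formula. Its first five entries were found in \cite{AN}.
\end{proof}

\begin{example}
Let $K$ be a non-trivial connected sum of right-handed two-strand torus
knots. Then $g_{\CP}(K)=g_4(K)-1$. In particular, the sum of $n$
right-handed trefoils has $\CP$-genus $n-1$.
\end{example}

\begin{proof}
By the signature bound, $g_4(K)$ is the sum of the genera of the
summands. Applying Theorem \ref{right} to one summand gives
$g_{\CP}(K)\leq g_4(K)-1$.

The closure of $\sigma_2^b\sigma_1^a$ is $T_{2,a}\#T_{2,b}$. Inserting
two letters gives
$\sigma_2^b\sigma_1\sigma_2\sigma_1^a=\sigma_2^{a+b}\sigma_1\sigma_2$,
whose closure is $T_{2,a+b+1}$. This is a cobordism of genus one that
raises the slice genus by one. Repeating it, we find an $m$ and a
cobordism of genus $m-g_4(K)$ from $K$ to $T_{2,2m+1}$. By Theorem
\ref{right}, we get $g_{\CP}(K)+m-g_4(K)\geq m-1$.
\end{proof}

\section{Minimal genus in $2\CP\# n\CPb$}

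Theorem \ref{closed} also gives exact answers for closed manifolds. Fix
$n\geq2$ and let
$$
X=2\CP\# n\CPb\cong(S^2\times S^2)\#\CP\#(n-1)\CPb .
$$
Wall proved that the automorphisms of the intersection form of $X$ act
transitively on the primitive classes of given square and type
(characteristic or not) \cite{W1}. He also proved that each
automorphism is induced by a diffeomorphism, and deduced that the
primitive classes that are not characteristic are represented by
spheres \cite{W2}. The next theorem covers the remaining primitive
classes of positive square.

\begin{theorem}
Let $\alpha\in H_2(X;\Z)$ be primitive and characteristic, with
$\alpha^2>0$. Write $\alpha^2-\sign X=8k$. Then the minimal genus of a
connected surface representing $\alpha$ is $\max\{1,\,2k-2\}$.
\end{theorem}

\begin{proof}
Since $\sign X\leq0$, we have $k\geq1$. Theorem \ref{closed} gives the
lower bound $2k-2$. If $k=1$, a sphere is excluded by the theorem of
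Kervaire and Milnor \cite{KeM}, which says that $k$ is even for a
characteristic sphere.

By Wall's theorems it is enough to realize one primitive characteristic
class for each $k$. Tube a smooth plane cubic to the $n-1$ exceptional
spheres. This gives a torus in a primitive characteristic class with
$k=1$. For $k\geq2$, tube this torus to a smooth curve of bidegree
$(2,2k-2)$ in $S^2\times S^2$, which has genus $2k-3$ and square
$8(k-1)$. The resulting class is primitive and characteristic, it has
the required square, and the genus is $2k-2$.
\end{proof}

\begin{remark}
For $n=2$, classes of negative square are handled by reversing the
orientation. A primitive characteristic class of square zero is
equivalent to the sum of the four projective lines, so it is
represented by a sphere. Hence the minimal genus is determined for
every primitive class in $2\CP\#2\CPb$.
\end{remark}

\end{document}
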